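# Unconditional optimal error bounds for fully discrete forced mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács, Li and Lubich proved an $H^1$ error bound $O(h^k+\tau^q)$ for an evolving finite element/BDF discretization of mean curvature flow driven by diffusion on a closed surface. Their theorem requires degree $k\ge2$, order $2\le q\le5$, a step size restriction $\tau\le Ch$, and linear forcing. We remove all four restrictions and gain one order of spatial accuracy in $L^2$. For hypersurfaces of any dimension, all $k\ge1$, all $1\le q\le6$, and any ratio of $\tau$ to $h$, we prove errors $O(h^k+\tau^q)$ in $W^{1,p}$ and $O(h^{k+1}+\tau^q)$ in $L^p$, for every finite $p$. The results also cover their second algorithm, whose fully discrete convergence they left open.

## 1. Introduction

Let a closed hypersurface $\Gamma(t)\subset\mathbb R^{d+1}$, with normal $\nu$ and mean curvature $H$, move with velocity $v=V\nu$, where

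$$V=-\sigma H+g(u),\qquad \partial^\bullet u+u\,\nabla_\Gamma\!\cdot v-D_0\Delta_\Gamma u=F(u,\nabla_\Gamma u).\tag{1.1}$$

Here $u$ takes values in $\mathbb R^m$, $\sigma>0$, $D_0$ is a positive diagonal matrix, and $g,F$ are smooth. We study the algorithms of [13], which use finite elements of degree $k$ and the linearly implicit $q$-step backward difference formula (BDF).

### Previous results

* Kovács, Li and Lubich [13, Theorem 6.1], building on [12], prove the $H^1$ bound $O(h^k+\tau^q)$ for $d=2$, linear $g$, $k\ge2$, $2\le q\le5$ and $\tau\le Ch$. Their experiments suggest that the last condition is unnecessary. They leave open nonlinear $g$ and the fully discrete analysis of their second algorithm.
* Later fully discrete results for related schemes [5, 14] are again $H^1$ bounds for $k\ge2$ and $2\le q\le5$. Elliott, Garcke and Kovács [8] treat nonlinear couplings, with continuous time, $k\ge2$ and the $H^1$ norm.
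* Li and Tang [16] prove the $L^2$ bound $O(h^{k+1})$ for all $k\ge1$. Their theorem concerns unforced flow with $d=2$ and continuous time.
* Discrete maximal regularity on prescribed evolving surfaces is known for time discretizations [11] and space discretizations [2]. The conclusions of [11] propose removing the step size restriction for mean curvature flow as a possible application.
* For graphs, Deckelnick and Styles [6] analyse a different scheme with linear elements and backward Euler.

### What is new

For smooth solutions and the starting values specified below, we prove

$$\|\text{error}\|_{H^1}\le C(h^k+\tau^q),\qquad \|\text{error}\|_{L^2}\le C(h^{k+1}+\tau^q),$$

together with the $W^{1,p}$ and $L^p$ versions. These bounds hold uniformly in time for position, velocity, normal, curvature and $u$. They hold for all $d,k\ge1$, all $1\le q\le6$ and nonlinear $g$, with **no relation between $h$ and $\tau$**.

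To our knowledge, the following are new for these schemes even for unforced flow of closed surfaces in $\mathbb R^3$: the absence of a step size restriction, fully discrete convergence of linear elements, the fully discrete optimal $L^2$ bound, and the full range $1\le q\le6$.

### Method

Pulled back to $\Gamma(0)$, the scheme is a conforming Galerkin method. We replace energy estimates by resolvent estimates, the classical freezing of coefficients, and generating functions as in [17]. Freezing the *numerical* area element in the mass term avoids a product of errors that is critical when $k=1$. A discrete $W^{2,p}$ bound then controls the errors in $W^{1,\infty}$.

Using regularity to avoid step size restrictions goes back to Li and Sun [15]. Treating $\tau\le h$ and $\tau>h$ separately is also a known device; see [21]. Estimates in $W^{1,p}$ were used to reach linear elements in [16].

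## 2. The scheme and the main theorem

### The equations on the initial surface

We assume that (1.1) has a smooth solution on $[0,T]$, given by a smooth family of embeddings $X(t):\mathcal M\to\mathbb R^{d+1}$ with $\mathcal M=\Gamma(0)$ and $\partial_tX=v$. All functions are pulled back to $\mathcal M$. We write $\nabla$ for the tangential gradient on $\mathcal M$, $(\cdot,\cdot)$ for the bilinear $L^2(\mathcal M)$ pairing, and $\|\cdot\|_{j,p}$ for the $W^{j,p}(\mathcal M)$ norm. The conjugate exponent of $p$ is $p'$.

For a Lipschitz map $Y:\mathcal M\to\mathbb R^{d+1}$, let $\nabla Y$ have the gradients of the components as columns. Put $G=\nabla Y\nabla Y^T+\nu_{\mathcal M}\nu_{\mathcal M}^T$. We call $Y$ nondegenerate if $G$ is uniformly positive definite, and then set

$$J(\nabla Y)=\sqrt{\det G},\qquad A(\nabla Y)=J(\nabla Y)G^{-1},\qquad \nabla_Y\varphi=\nabla Y^TG^{-1}\nabla\varphi .$$

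Thus $J$ is the area element and $\nabla_Y$ the surface gradient of $Y(\mathcal M)$. Smooth dependence on the point of $\mathcal M$ is suppressed in the notation.

We use the identities $\partial^\bullet\nu=-\nabla_\Gamma V$, $\partial^\bullet H=-\Delta_\Gamma V-|\nabla_\Gamma\nu|^2V$, $\nabla_\Gamma H=\Delta_\Gamma\nu+|\nabla_\Gamma\nu|^2\nu$ and $\nabla_\Gamma\cdot v=VH$; see [10, 13]. They show that $w=(\nu,H,u)$ satisfies

$$\big(J(\nabla X)\partial_tw,\varphi\big)+\big(A(\nabla X)\nabla Dw+b(\nabla X,w,\nabla w),\nabla\varphi\big)=\big(f(\nabla X,w,\nabla w),\varphi\big).\tag{2.1}$$

Here $D=\operatorname{diag}(\sigma I_{d+2},D_0)$. The flux $b$ has only an $H$-component, equal to $-A(\nabla X)\nabla[g(u)]$, and

$$f=J(\nabla X)\Big(\sigma|\nabla_X\nu|^2\nu-\nabla_X[g(u)],\ \ -|\nabla_X\nu|^2V,\ \ F(u,\nabla_Xu)-VHu\Big).$$

The velocity is $v=\Phi(w):=(-\sigma H+g(u))\nu$. We abbreviate $J_t=J(\nabla X(t))$ and $A_t=A(\nabla X(t))$.

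### Finite elements

Take a shape-regular, quasi-uniform family of degree-$k$ interpolating triangulations of $\mathcal M$, as in [7, 13]. Let $S_h\subset W^{1,\infty}(\mathcal M)$ be the Lagrange space lifted to $\mathcal M$. The same symbol denotes its vector-valued versions. The lifted elements $\mathsf T$ have diameter at most $h\le1$.

We use the elementwise inverse inequalities and the following standard estimates [4, 7] for nodal interpolation $I_h$ and a Clément-type operator $\Pi$. For $s\in\{0,1\}$, $j\in\{1,2\}$ and $1\le p\le\infty$,

$$\begin{gathered}\|y-I_hy\|_{s,\infty}\le Ch^{k+1-s}\|y\|_{k+1,\infty},\qquad \|y-\Pi y\|_{s,p}\le Ch^{j-s}\|y\|_{j,p},\\ \|y-I_hy\|_{W^{s,\infty}(\mathsf T)}\le Ch^{1-s}\|\nabla y\|_{L^\infty(\mathsf T)}.\end{gathered}\tag{2.2}$$

Our discrete $W^{2,p}$ norm on $S_h$ is

$$\|\psi\|_{2,p,h}=\inf_{\chi\in W^{2,p}}\big(\|\chi\|_{2,p}+h^{-1}\|\psi-\chi\|_{1,p}\big).$$

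Directly from the definition and (2.2),

$$\|\psi\|_{1,p}\le\|\psi\|_{2,p,h}\le h^{-1}\|\psi\|_{1,p},\qquad \|I_hy\|_{2,p,h}\le C\|y\|_{k+1,\infty}.\tag{2.3}$$

### The scheme

Let $t_n=n\tau$, $\delta(\zeta)=\sum_j\delta_j\zeta^j=\sum_{l=1}^q(1-\zeta)^l/l$ and $\gamma(\zeta)=\sum_j\gamma_j\zeta^j=(1-(1-\zeta)^q)/\zeta$. Put

$$\partial_\tau y^n=\frac1\tau\sum_{j=0}^q\delta_jy^{n-j},\qquad \tilde y^n=\sum_{j=0}^{q-1}\gamma_jy^{n-1-j},\qquad d_\tau y^n=\frac{y^n-y^{n-1}}\tau .$$

Write $\mu^n=J(\nabla\tilde X_h^n)$ and $A_h^n=A(\nabla\tilde X_h^n)$. For $n\ge q$, the functions $w_h^n,v_h^n,X_h^n\in S_h$ are determined by

$$\big(\mu^n\partial_\tau w_h^n,\varphi\big)+\big(A_h^n\nabla Dw_h^n+b(\nabla\tilde X_h^n,\tilde w_h^n,\nabla\tilde w_h^n),\nabla\varphi\big)=\big(f(\nabla\tilde X_h^n,\tilde w_h^n,\nabla\tilde w_h^n),\varphi\big),\tag{2.4a}$$

$$\big(A_h^n\nabla\pi^n,\nabla\varphi\big)+\big(\mu^n\pi^n,\varphi\big)=0,\qquad\text{where }\pi^n:=v_h^n-\Phi(\tilde w_h^n),\tag{2.4b}$$

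$$\partial_\tau X_h^n=v_h^n,\tag{2.4c}$$

for all $\varphi\in S_h$. A change of variables turns these integrals into integrals over the discrete surface $\tilde X_h^n(\mathcal M)$. For $d=2$, $m=1$, $\sigma=D_0=1$ and $g(u)=u$, this is exactly the algorithm of [13, Theorem 6.1].

Set

$$E_1=h^k+\tau^q,\qquad E_0=h^{k+1}+\tau^q,\qquad \varepsilon=h+\tau\le1 .$$

**Theorem 1.** *Let $d,k\ge1$, $1\le q\le6$ and $d<p<\infty$. Suppose that, for $0\le i<q$,*

$$\|X_h^i-X(t_i)\|_{1,p}+\|w_h^i-w(t_i)\|_{1,p}\le C_0E_1,\tag{S1}$$

$$\|X_h^i\|_{2,p,h}+\|w_h^i\|_{2,p,h}\le C_0,\qquad\text{and}\qquad\|d_\tau X_h^i\|_{1,\infty}\le C_0\ \text{ if }i\ge1.\tag{S2}$$

*There are $\varepsilon_0>0$ and $C$ such that, whenever $h+\tau\le\varepsilon_0$, the scheme (2.4) has a unique solution for $t_n\le T$, with nondegenerate surfaces. Writing $\mathbf U=(X,v,\nu,H,u)$, the following hold for $t_q\le t_n\le T$.*

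*(a) We have*

$$\|\mathbf U_h^n-\mathbf U(t_n)\|_{1,p}\le C(h^k+\tau^q),\qquad \|\mathbf U_h^n-\mathbf U(t_n)\|_{1,\infty}\le CE_1^{1-d/p},\qquad\|\mathbf U_h^n\|_{2,p,h}\le C .$$

*(b) If $1<r\le p/2$ and the starting errors of $X$ and $w$ are at most $C_0E_0$ in $L^r$, then*

$$\|\mathbf U_h^n-\mathbf U(t_n)\|_{0,r}\le C(h^{k+1}+\tau^q).$$

*The constants depend on the data, the exact solution, the mesh regularity, and $T,k,q,p,r,C_0$. They do not depend on $h,\tau,n$.*

The choice $p=\max(4,d+1)$, $r=2$ gives the $H^1$ and $L^2$ bounds of the introduction.

**Starting values.** Interpolants of the exact solution satisfy all the hypotheses for all $p,r$. For $q=1$ one therefore just interpolates the initial data. For $q\ge2$, admissible values can be computed by the $q=1$ scheme with step $\tau/\lceil\tau^{1-q}\rceil\le\tau^q$, by Theorem 1 for $q=1$.

For $q\ge2$ our starting hypotheses are stronger than the $H^1$ accuracy assumed in [13]. Some strengthening is unavoidable without a step size restriction: if $d=2$ and $h\ll\tau^q$, an $H^1$ perturbation of size $\tau^q$ can collapse an element.

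**Lifts.** In [13], errors are measured with the closest-point lift from $(I_hX(t))(\mathcal M)$ to $\Gamma(t)$. This differs from our pullback by a uniformly bi-Lipschitz map of $\mathcal M$ that equals $\mathrm{id}+O(h^{k+1-s})$ in $W^{s,\infty}$, $s=0,1$. Hence the error bounds hold for that lift too.

## 3. Elliptic estimates

In this section functions are complex-valued and $1<p<\infty$. Fix $\vartheta\in(\pi/2,\pi)$ and let $\Sigma=\{|\arg z|\le\vartheta\}\cup\{0\}$. For $z\in\Sigma$ put

$$\lambda=(1+|z|)^{1/2},\qquad \mathcal D_z\psi=(\nabla\psi,\lambda\psi),$$

$$a_z(\psi,\varphi)=(A_t\nabla\psi,\nabla\varphi)+(J_t\psi,\varphi)+z(J_t\psi,\varphi).$$

All constants are uniform in $h$, $z\in\Sigma$ and $t\in[0,T]$.

Let $\Delta_t$ be the pulled-back Laplace–Beltrami operator. We use the classical parameter-elliptic estimate [1, 20]: the map $z+1-\Delta_t:W^{2,p}\to L^p$ is invertible, and

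$$\|(z+1-\Delta_t)^{-1}y\|_{j,p}\le C\lambda^{j-2}\|y\|_{0,p},\qquad j=0,1,2.\tag{3.1}$$

By duality the inverse maps $W^{-j,p}$ to $L^p$ with the same bounds. By interpolation it maps $W^{-1,p}$ to $W^{1,p}$ with norm at most $C$. Thus for each $\mathbf F\in L^p$ there is $U\in W^{1,p}$ with

$$a_z(U,\varphi)=(\mathbf F,\mathcal D_z\varphi)\quad\forall\varphi\in W^{1,p'},\qquad\|\mathcal D_zU\|_{0,p}\le C\|\mathbf F\|_{0,p}.\tag{3.2}$$

Discrete estimates of the following kind are known in related settings [2, 3, 7, 19]. We prove the form we need by localization and duality, in the spirit of [18].

**Proposition 2.** *For all $\psi\in S_h$,*

$$\|\mathcal D_z\psi\|_{0,p}\le C\sup_{0\ne\varphi\in S_h}\frac{|a_z(\psi,\varphi)|}{\|\mathcal D_z\varphi\|_{0,p'}}.\tag{3.3}$$

*There is $\delta_*>0$ such that this remains true if each of the three coefficients of $a_z$ is changed by at most $\delta_*$ in $L^\infty$.*

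*Proof.* The perturbation statement follows from (3.3) by absorption. For $p=2$, take $\varphi=\bar\psi$ and use $\vartheta<\pi$. Since $a_z$ is symmetric and $S_h$ is finite-dimensional, (3.3) for $p$ implies (3.3) for $p'$. It therefore suffices to pass from an exponent $r\ge2$ to an exponent $p>r$ with

$$\alpha:=d(1/r-1/p)<1,$$

because finitely many such steps reach any $p>2$.

By Hahn–Banach, $a_z(\psi,\varphi)=(\mathbf F,\mathcal D_z\varphi)$ on $S_h$, where $\|\mathbf F\|_{0,p}$ equals the supremum in (3.3).

*Step 1: (3.3) holds with constant $C\max(1,(\lambda h)^{-1})^\alpha$.* Let $\varrho=L\max(h,\lambda^{-1})$, with $L\ge1$ to be chosen. Cover $\mathcal M$ by balls $\mathcal B_i$ of radius $\varrho$ centred at a maximal $\varrho$-separated set. Any fixed dilates of these balls have bounded overlap, uniformly in $\varrho$. Choose $0\le\chi_i\le1$ equal to one on $2\mathcal B_i$, vanishing outside $3\mathcal B_i$, with $|\nabla\chi_i|\le1/\varrho$.

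Apply the local estimate in (2.2) to $(\chi_i-\chi_i(x_{\mathsf T}))\psi$, where $x_{\mathsf T}\in\mathsf T$, and use inverse inequalities. This gives

$$\|\mathcal D_zI_h(\chi_i\psi)-\chi_i\mathcal D_z\psi\|_{L^r(\mathsf T)}\le C\frac{1+\lambda h}{\varrho}\|\psi\|_{L^r(\mathsf T)}\le\frac CL\|\mathcal D_z\psi\|_{L^r(\mathsf T)}.$$

The same holds for $\varphi\in S_h$ in $L^{r'}$. The integrand of $a_z$ is a uniformly bounded bilinear expression in $\mathcal D_z\psi$ and $\mathcal D_z\varphi$. Hence

$$\big|a_z(I_h(\chi_i\psi),\varphi)-a_z(\psi,I_h(\chi_i\varphi))\big|\le\frac CL\|\mathcal D_z\psi\|_{L^r(4\mathcal B_i)}\|\mathcal D_z\varphi\|_{0,r'}.$$

Let $y_i$ be the $L^r$ norm of $\mathcal D_z\psi$ over the elements meeting $\mathcal B_i$. On these elements $I_h(\chi_i\psi)=\psi$. Applying (3.3) with exponent $r$ to $I_h(\chi_i\psi)$ gives

$$y_i\le C\|\mathbf F\|_{L^r(4\mathcal B_i)}+\frac CL\sum_{j:\,\mathcal B_j\cap4\mathcal B_i\ne\emptyset}y_j .$$

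Take $\ell^p$ norms, and fix $L$ large enough to absorb the sum. Hölder's inequality gives $\|(y_i)\|_{\ell^p}\le C\varrho^\alpha\|\mathbf F\|_{0,p}$. The inverse inequality gives $\|\mathcal D_z\psi\|_{0,p}\le Ch^{-\alpha}\|(y_i)\|_{\ell^p}$. This proves Step 1.

*Step 2.* It remains to treat $\lambda h<1/\Lambda$, for a large fixed $\Lambda$. The constants $C$ below do not depend on $\Lambda$. Let $U$ solve (3.2), so that $a_z(U-\psi,\cdot)=0$ on $S_h$.

Given $y\in L^{p'}$, solve $a_z(\cdot,\chi)=(\cdot,y)$. By (3.1) and (2.2),

$$|(U-\psi,y)|=|a_z(U-\psi,\chi-\Pi\chi)|\le C\big(h\|\nabla(U-\psi)\|_{0,p}+\lambda^2h^2\|U-\psi\|_{0,p}\big)\|y\|_{0,p'}.$$

For large $\Lambda$ it follows that

$$\|U-\psi\|_{0,p}\le Ch\|\nabla(U-\psi)\|_{0,p}.\tag{3.4}$$

Define $z_0>|z|$ by $1+z_0=(\Lambda h)^{-2}$. For $\varphi\in S_h$,

$$a_{z_0}(\psi-\Pi U,\varphi)=a_{z_0}(U-\Pi U,\varphi)+(z_0-z)\big(J_t(\psi-U),\varphi\big).$$

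Step 1 at $z_0$, together with (2.2) and (3.4), yields

$$\begin{aligned}\|\nabla(U-\psi)\|_{0,p}&\le C\Lambda^\alpha\big(\|U\|_{1,p}+(\Lambda h)^{-1}\|U-\psi\|_{0,p}\big)\\&\le C\Lambda^\alpha\|\mathbf F\|_{0,p}+C\Lambda^{\alpha-1}\|\nabla(U-\psi)\|_{0,p}.\end{aligned}$$

Since $\alpha<1$, we can fix $\Lambda$ so that the last term is absorbed. Then (3.2), (3.4) and $\lambda h\le1$ give (3.3). ∎

Taking $z=0$ shows that the Ritz projections of $a_0$ and of its small perturbations are quasi-optimal in $W^{1,p}$.

For a functional $\ell$ on $S_h$, let $|\ell|_{0,p}$, $|\ell|_{-1,p}$ and $|\ell|_{-2,p}$ be the norms dual to $\|\cdot\|_{0,p'}$, $\|\cdot\|_{1,p'}$ and $\|\cdot\|_{2,p',h}$ on $S_h$. From now on $s\in\{0,1\}$. The inverse inequality and (2.3) give

$$|\ell|_{s-1,p}\le Ch^{-1}|\ell|_{s-2,p}.\tag{3.5}$$

Define $K_t\psi=a_0(\psi,\cdot)$, $M_\mu\psi=(\mu\psi,\cdot)$ and

$$\|y\|^*_{s,p}=\|y\|_{s,p}+h^{1-s}\|y\|_{1,p}.$$

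On $S_h$ this norm is uniformly equivalent to $\|\cdot\|_{s,p}$.

**Lemma 3.** *For $\psi\in S_h$, $y\in W^{1,p}$ and a Lipschitz coefficient field $c$,*

$$\|\psi\|_{2,p,h}\le C|K_t\psi|_{0,p},\tag{3.6}$$

$$|(c\nabla y,\nabla\cdot)|_{s-2,p}\le C\|c\|_{1,\infty}\|y\|^*_{s,p},\tag{3.7}$$

$$\|\psi\|_{1,\infty}\le C\|\psi\|_{1,p}^{1-d/p}\|\psi\|_{2,p,h}^{d/p}\qquad\text{if }p>d.\tag{3.8}$$

*Proof.* For (3.6), represent $K_t\psi$ by an $L^p$ function of the same norm, and let $\chi$ solve the continuous problem with that right-hand side. Then $\|\chi\|_{2,p}\le C|K_t\psi|_{0,p}$. Since $\psi$ is the Ritz projection of $\chi$, we also have $\|\psi-\chi\|_{1,p}\le Ch\|\chi\|_{2,p}$.

For $s=1$, (3.7) is Hölder's inequality. For $s=0$, split the test function as $\varphi=\chi+(\varphi-\chi)$ with $\chi\in W^{2,p'}$. Integrate by parts in the first term, use Hölder's inequality in the second, and take the infimum over $\chi$.

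For (3.8), put $m_1=\|\psi\|_{1,p}$ and $m_2=\|\psi\|_{2,p,h}$, so that $hm_2\le m_1$. Choose $\chi$ with $\|\chi\|_{2,p}+h^{-1}\|\psi-\chi\|_{1,p}\le2m_2$. Then $\|\chi\|_{1,p}\le3m_1$. The Gagliardo–Nirenberg and inverse inequalities give

$$\|\psi\|_{1,\infty}\le\|\Pi\chi\|_{1,\infty}+Ch^{-d/p}\|\psi-\Pi\chi\|_{1,p}\le Cm_1^{1-d/p}m_2^{d/p}+Ch^{1-d/p}m_2 .$$

Use $hm_2\le m_1$ in the last term. ∎

**Lemma 4.** *If $\|\mu-J_t\|_{0,\infty}$ is sufficiently small, then $R(z)=(zM_\mu+K_t)^{-1}$ satisfies, for $0\ne z\in\Sigma$,*

$$\begin{gathered}\|R(z)\ell\|_{s,p}\le C|\ell|_{s-2,p},\qquad\|R(z)\ell\|_{s,p}\le C|z|^{-1/2}|\ell|_{s-1,p},\\ \|R(z)M_\mu\psi\|_{s,p}\le C|z|^{-1}\|\psi\|_{s,p}.\end{gathered}\tag{3.9}$$

*Proof.* Proposition 2 gives $\|\mathcal D_zR\ell\|_{0,p}\le C\min(|\ell|_{-1,p},\lambda^{-1}|\ell|_{0,p})$. This proves the second bound, and the first for $s=1$.

It also gives $|K_tR\ell|_{0,p}=|\ell-zM_\mu R\ell|_{0,p}\le C|\ell|_{0,p}$. Hence $\|R\ell\|_{2,p,h}\le C|\ell|_{0,p}$ by (3.6). The same estimate holds for $p'$, and by symmetry its dual is the first bound for $s=0$.

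The third bound follows from $zRM_\mu\psi=\psi-RK_t\psi$, the first bound, and (3.7). ∎

## 4. A linear stability estimate

For $q\le6$, BDF is strongly zero-stable and $A(\alpha)$-stable [9, Chapter V]. That is, $\beta(\zeta)=\delta(\zeta)/(1-\zeta)$ has no zeros in the closed unit disc, and $|\arg\delta(\zeta)|$ is bounded away from $\pi$ for $|\zeta|\le1$, $\zeta\ne1$. We need two consequences.

First, $\partial_\tau y^n=\sum_{j<q}\beta_jd_\tau y^{n-j}$, and $1/\beta$ has summable Taylor coefficients. Therefore, in any norm,

$$\max_{1\le n\le N}\|d_\tau y^n\|\le C\Big(\max_{1\le i<q}\|d_\tau y^i\|+\max_{q\le n\le N}\|\partial_\tau y^n\|\Big),\tag{4.1}$$

$$\operatorname{Var}_N(y)\le C\Big(\max_{i<q}\|y^i\|+\tau\sum_{n=q}^N\|\partial_\tau y^n\|\Big).\tag{4.2}$$

Here $\operatorname{Var}_N$ is the norm of the first term of a sequence plus the sum of the norms of its increments up to index $N$. It dominates the maximum of the norms.

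Second, there are $c\in(0,1)$ and $\vartheta<\pi$ such that on

$$\Omega=\{\zeta\ne1:\ |\zeta|\le1+c,\ |\arg(1-\zeta)|\le2\pi/3\}$$

we have $\delta(\zeta)\in\Sigma$, and $|\delta(\zeta)|$ is comparable to $|1-\zeta|$. Near $1$ this follows from $\beta(1)=1$, and elsewhere from compactness. If an operator-valued function $W(\zeta)=\sum W_n\zeta^n$ is holomorphic near $\Omega$, then for any fixed real $a$,

$$\|W(\zeta)\|\le|1-\zeta|^{-a}\ \text{ on }\Omega\quad\Longrightarrow\quad\|W_n\|\le C(n+1)^{a-1}.\tag{4.3}$$

To see this, apply Cauchy's formula on the boundary of $\Omega\setminus\{|1-\zeta|<c/(2n+2)\}$. The small arc contributes $O((n+1)^{a-1})$. So do the two segments, on which $|\zeta|\ge1+|1-\zeta|/2$. The outer arc contributes $O((1+c)^{-n})$.

Let $c_0(t)$ be the derivative of $b$ with respect to $\nabla w$ at the exact solution, and put $B_t\psi=(c_0(t)\nabla\psi,\nabla\cdot)$. The operator $B_t$ depends only on the $u$-component of $\psi$, and its values have only an $H$-component.

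**Proposition 5.** *Fix $1<r<\infty$, $s\in\{0,1\}$, $0<\theta<1$ and $L>0$, and put $\kappa=1-\theta/2$. There are $\delta_*,C>0$, independent of $h,\tau,N$, with the following property. Let $t_q\le t_N\le T$, and let $\mu^q,\dots,\mu^N\in L^\infty$ satisfy*

$$\|\mu^n-J_{t_n}\|_{0,\infty}\le\delta_*,\qquad\|\mu^n-\mu^j\|_{0,\infty}\le L|t_n-t_j|.$$

*Suppose that $e^0,\dots,e^N\in S_h$ and*

$$M_{\mu^n}\partial_\tau e^n+K_{t_n}De^n+B_{t_n}\tilde e^n=\mathcal G^n+\mathcal F^n+\mathcal Q^n,\qquad q\le n\le N.\tag{4.4}$$

*Put $\bar e_n=\max_{j\le n}\|e^j\|_{s,r}$, and measure the variation of $\mathcal G$ in $|\cdot|_{s-2,r}$. Then*

$$\|e^N\|_{s,r}\le C\bar e_{q-1}+C\operatorname{Var}_N(\mathcal G)+C\tau\sum_{n=q}^Nt_{N-n+1}^{-\kappa}\Big(\bar e_n+|\mathcal F^n|_{s-1,r}+\varepsilon^{-\theta}|\mathcal Q^n|_{s-2,r}\Big).$$

No spatial regularity of $\mu^n$ is required.

*Proof.* We omit the index $r$. Freeze $M=M_{\mu^N}$, $K=K_{t_N}$ and $B=B_{t_N}$.

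*Kernel bounds.* For $\zeta\in\Omega$ put $z=\delta(\zeta)/\tau$ and $R=(zM+KD)^{-1}$. The operator $R$ acts componentwise and satisfies (3.9), by rescaling $z$ in each component. The structure of $B$ gives $(RB)^2=0$. Hence

$$W(\zeta):=\big(zM+KD+\zeta\gamma(\zeta)B\big)^{-1}=\big(I-\zeta\gamma(\zeta)RB\big)R .$$

By (3.7) and (3.9), $RB$ is uniformly bounded in $\|\cdot\|_s$. Thus $W(\zeta)$ also satisfies the three bounds (3.9). Apply (4.3) to $W$, $W/(1-\zeta)$, $WM$ and $zW$. With $W_n=0$ for $n<0$, we obtain

$$\|W_n\ell\|_s\le C\tau t_{n+1}^{-1}|\ell|_{s-2},\qquad\Big\|\sum_{j=0}^nW_j\ell\Big\|_s\le C|\ell|_{s-2},\qquad\|W_nM\psi\|_s\le C\tau\|\psi\|_s,\tag{4.5}$$

$$\|W_n\ell\|_s\le C\tau t_{n+1}^{-1/2}|\ell|_{s-1},\qquad\|(\partial_\tau W)_n\ell\|_s\le C\tau t_{n+1}^{-3/2}|\ell|_{s-1}.\tag{4.6}$$

The first bounds in (4.5) and (4.6), with (3.5), give

$$\|W_n\ell\|_s\le C\min(\tau^{-1/2},h^{-1})\,\tau t_{n+1}^{-1/2}|\ell|_{s-2}\le C\varepsilon^{-1}\tau t_{n+1}^{-1/2}|\ell|_{s-2}.$$

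A weighted geometric mean of this and the first bound in (4.5) is

$$\|W_n\ell\|_s\le C\varepsilon^{-\theta}\tau t_{n+1}^{-\kappa}|\ell|_{s-2}.\tag{4.7}$$

*Representation.* Extend $e$ by zero to negative indices. For $0\le n\le N$ put $\ell^n=M\partial_\tau e^n+KDe^n+B\tilde e^n$. Comparing generating functions gives

$$e^N=\sum_{n=0}^NW_{N-n}\ell^n .$$

The terms with $n<q$ contribute at most $C\bar e_{q-1}$, by (4.5) and (3.7). For $n\ge q$,

$$\ell^n=\mathcal G^n+\mathcal F^n+\mathcal Q^n+\big[(K-K_{t_n})De^n+(B-B_{t_n})\tilde e^n\big]+\big((\mu^N-\mu^n)\partial_\tau e^n,\cdot\big).$$

Summation by parts and the second bound in (4.5) control the contribution of $\mathcal G$ by $C\operatorname{Var}_N(\mathcal G)$. The contributions of $\mathcal F$ and $\mathcal Q$ are controlled by (4.6) and (4.7), since $\kappa>1/2$. By (3.7), the square bracket has $|\cdot|_{s-2}$ norm at most $C(t_N-t_n)\bar e_n$. By (4.5), it contributes at most $C\tau\sum_{n=q}^N\bar e_n$.

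*The mass term.* Within this proof put $\mu^i=\mu^q$ for $i<q$, and let $\chi^n=(\mu^N-\mu^n)e^n$. Then $\|\chi^n\|_0\le L(t_N-t_n)\bar e_n$ and

$$(\mu^N-\mu^n)\partial_\tau e^n=\partial_\tau\chi^n+\sum_{j=1}^q\delta_j\frac{\mu^{n-j}-\mu^n}\tau e^{n-j}.$$

The last sum has $L^r$ norm at most $C\bar e_n$ and is treated like $\mathcal F^n$. Finally,

$$\sum_{n=q}^NW_{N-n}(\partial_\tau\chi^n,\cdot)=\sum_{n=0}^N(\partial_\tau W)_{N-n}(\chi^n,\cdot)-\sum_{n=0}^{q-1}W_{N-n}(\partial_\tau\chi^n,\cdot).$$

By (4.6), the first sum on the right has norm at most $C\tau\sum_{n=0}^Nt_{N-n+1}^{-1/2}\bar e_n$. The second has norm at most $Ct_N^{1/2}\bar e_{q-1}$, since $t_{N-n+1}\ge t_N/q$ for $n<q$. Adding the contributions proves the claim. ∎

## 5. Proof of Theorem 1

Put $\theta=\frac12(1-d/p)$ and define

$$\xi^n=X_h^n-X(t_n),\qquad\eta^n=w_h^n-w(t_n),\qquad\omega^n=v_h^n-v(t_n),$$

$$\rho^n=w(t_n)-I_hw(t_n),\qquad e^n=\eta^n+\rho^n\in S_h .$$

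Let $y$ be a component of $\mathbf U(t)$ and let $\psi\in S_h$. Applying (3.8) to $\psi-I_hy$ gives

$$\|\psi-y\|_{1,p}\le CE_1\quad\Longrightarrow\quad\|\psi-y\|_{1,\infty}\le C'E_1^{2\theta}\big(1+\|\psi\|_{2,p,h}\big).\tag{5.1}$$

Note that $E_1\le\varepsilon$.

### Step 1. The induction hypothesis

Let $t_q\le t_N\le T$. Assume that the solution exists up to index $N-1$ and that

$$\begin{aligned}&\|\xi^n\|_{1,\infty}+\|\eta^n\|_{1,\infty}\le\varepsilon^\theta,\quad\|X_h^n\|_{2,p,h}\le\varepsilon^{-\theta}&&(0\le n<N),\\&\|\omega^n\|_{1,\infty}\le1&&(q\le n<N).\end{aligned}\tag{5.2}$$

For $N=q$ and small $\varepsilon$, this follows from (S1), (S2) and (5.1). All constants and smallness conditions below are independent of $N$.

For $q\le n\le N$, put $\hat\xi^n=\tilde X_h^n-X(t_n)$ and $\hat\eta^n=\tilde w_h^n-w(t_n)$. These differ from $\tilde\xi^n$ and $\tilde\eta^n$ by smooth functions that are $O(\tau^q)$ in $C^2(\mathcal M)$. Hence

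$$Z^n:=|\nabla\hat\xi^n|+|\hat\eta^n|+|\nabla\hat\eta^n|\le C\varepsilon^\theta\quad\text{almost everywhere}.\tag{5.3}$$

In particular, $\mu^n$ and $A_h^n$ are within $C\varepsilon^\theta$ of $J_{t_n}$ and $A_{t_n}$. For small $\varepsilon$ the linear systems at step $N$ are positive definite, so this step has a unique solution.

By (4.1), (2.4c), (S2) and (5.2), we have $\|d_\tau X_h^n\|_{1,\infty}\le C$ for $1\le n<N$. Thus $\mu^q,\dots,\mu^N$ satisfy the hypotheses of Proposition 5.

### Step 2. The error equation

Subtract (2.1) at $t_n$ from (2.4a). For the time derivative we have, in $L^\infty$,

$$\mu^n\partial_\tau w_h^n-J_{t_n}\partial_tw=\mu^n\partial_\tau e^n+(\mu^n-J_{t_n})\partial_tw+O(E_0).$$

By Taylor's formula, the difference of the fluxes is

$$A_{t_n}\nabla D\eta^n+c_0\nabla\hat\eta^n+c_1\nabla\hat\xi^n+c_2\hat\eta^n+R_1^n .$$

The $c_i$ are smooth coefficient fields on $\mathcal M\times[0,T]$, evaluated at $t_n$. Likewise, the difference of the $f$-terms minus $(\mu^n-J_{t_n})\partial_tw$ is a linear expression in $\nabla\hat\xi^n,\hat\eta^n,\nabla\hat\eta^n$ with smooth coefficients, plus a remainder $R_2^n$. The remainders satisfy

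$$|R_1^n|+|R_2^n|\le CZ^n\big(Z^n+|\nabla\eta^n|\big).\tag{5.4}$$

No bound on $\eta^N$ is needed here, because (2.4a) is linear in $w_h^n$.

In the linear terms, replace hats by tildes. Integrate by parts in the resulting smooth $O(\tau^q)$ fluxes and in the flux $c_2\tilde\eta^n$. We obtain (4.4) with

$$\mathcal G^n=\big(A_{t_n}\nabla D\rho^n+c_0\nabla\tilde\rho^n-c_1\nabla\tilde\xi^n,\nabla\cdot\big),$$

$$\mathcal F^n+\mathcal Q^n=(P^n+R_2^n,\cdot)-(R_1^n,\nabla\cdot),\qquad P^n=J_{t_n}De^n+\mathcal P_n(\tilde\xi^n,\tilde\eta^n)+O(E_0).$$

Here $\mathcal P_n$ is a first-order linear differential operator with uniformly smooth coefficients, and the $O(E_0)$ term is measured in $L^\infty$.

### Step 3. A Gronwall argument for both norms

Fix $s\in\{0,1\}$ and $1<r<\infty$, and put

$$Y_n=\max_{j\le n}\big(\|\xi^j\|^*_{s,r}+\|\eta^j\|^*_{s,r}\big).$$

We have $\|\rho^n\|^*_{s,r}+\|d_\tau\rho^n\|^*_{s,r}\le CE_s$. Integrating by parts when $s=0$, we also get

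$$|(P^n,\cdot)|_{s-1,r}\le C(Y_n+E_s).\tag{5.5}$$

**Claim.** *Suppose that $Y_{q-1}\le CE_s$ and that, for $q\le n\le N$,*

$$\|\omega^n\|^*_{s,r}+|\mathcal F^n|_{s-1,r}+\varepsilon^{-\theta}|\mathcal Q^n|_{s-2,r}\le C(Y_n+E_s).\tag{5.6}$$

*Then $Y_N+\max_{q\le n\le N}\|\omega^n\|_{s,r}\le CE_s$.*

Indeed, $\partial_\tau\xi^n=\omega^n+O(\tau^q)$ in $W^{1,\infty}$. So (4.2), in the norm $\|\cdot\|^*_{s,r}$, gives

$$\operatorname{Var}_n(\xi)\le CE_s+C\tau\sum_{j=q}^nY_j .$$

The coefficients in $\mathcal G^n$ are Lipschitz in time with values in $W^{1,\infty}$. By (3.7), $\operatorname{Var}_n(\mathcal G)\le CE_s+C\operatorname{Var}_n(\xi)$. Proposition 5, applied with each final index $n\le N$, now yields

$$Y_n\le CE_s+C\tau\sum_{j=q}^nt_{n-j+1}^{-\kappa}Y_j .$$

We may write the running maximum on the left because the right side is nondecreasing in $n$.

Multiply by $\exp(-\Lambda t_n)$ and take the maximum over $n$. If $\Lambda\tau\le1$, then

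$$\tau\sum_{j\ge0}t_{j+1}^{-\kappa}\exp(-\Lambda t_j)\le C\Lambda^{\kappa-1}.$$

Since $\kappa<1$, a large fixed $\Lambda$ allows the sum to be absorbed. This proves the claim.

### Step 4. The $W^{1,p}$ estimate

Take $(s,r)=(1,p)$ and $\mathcal Q^n=-(R_1^n,\nabla\cdot)$. By (5.3) and (5.4),

$$\|R_1^n\|_{0,p}+\|R_2^n\|_{0,p}\le C\varepsilon^\theta(Y_n+E_1).$$

The Ritz projection in (2.4b) is quasi-optimal by Proposition 2. Therefore

$$\|\pi^n\|_{1,p}\le C\|\Phi(\tilde w_h^n)-I_hv(t_n)\|_{1,p}\le C\big(\|\hat\eta^n\|_{1,p}+h^k\big).\tag{5.7}$$

Since $\omega^n=\pi^n+\Phi(\tilde w_h^n)-\Phi(w(t_n))$, these estimates and (5.5) prove (5.6). The claim gives

$$\|\xi^n\|_{1,p}+\|\eta^n\|_{1,p}+\|\omega^n\|_{1,p}+\|\pi^n\|_{1,p}\le CE_1,\qquad q\le n\le N.\tag{5.8}$$

### Step 5. The discrete $W^{2,p}$ bound

We show that

$$\|\mathbf U_h^n\|_{2,p,h}\le C,\qquad q\le n\le N.\tag{5.9}$$

If $\tau\le h$, then $E_1\le2h$, and (5.9) follows from (5.8) and (2.3).

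Suppose that $\tau>h$. Then $E_1\le2\tau$, so (5.8) and (S1) give

$$\|\partial_\tau w_h^n\|_{0,p}\le C.$$

We can therefore treat (2.4a) as an elliptic equation. For $y\in L^p$ define

$$[y]=\inf_{\chi\in W^{1,p}}\big(\|\chi\|_{1,p}+h^{-1}\|y-\chi\|_{0,p}\big).$$

This norm has four elementary properties.

1. For $\psi\in S_h$, we have $[\psi]+[\nabla\psi]\le C\|\psi\|_{2,p,h}$, by the definitions.
2. We have $|(y,\nabla\cdot)|_{0,p}\le C[y]$. Integrate by parts on $\chi$, and use the inverse inequality for the test function paired with $y-\chi$.
3. We have $[y_1y_2]\le C(\|y_1\|_{0,\infty}[y_2]+\|y_2\|_{0,\infty}[y_1])$. Truncate near-minimizers $\chi_i$ componentwise at $\pm\|y_i\|_{0,\infty}$, which increases neither term in the infimum. Then use $\chi_1\chi_2$ as a competitor.
4. If $\Theta$ is smooth near a fixed compact set containing the values $(x,y(x))$, then $[\Theta(\cdot,y)]\le C(1+[y])$. Cut off $\Theta$ to make it bounded and globally Lipschitz, and use $\Theta(\cdot,\chi)$ as a competitor.

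Each scalar component $\psi$ of $w_h^n$ or $v_h^n$ satisfies

$$(A_h^n\nabla\psi,\nabla\varphi)=(\mathbf y,\nabla\varphi)+(y_0,\varphi)\quad\forall\varphi\in S_h,\qquad\|y_0\|_{0,p}\le C,$$

where

$$\mathbf y=\begin{cases}0&\text{for the components of }\nu\text{ and }u,\\ \sigma^{-1}A_h^n\nabla[g(\tilde u_h^n)]&\text{for }H,\\ A_h^n\nabla[\Phi_i(\tilde w_h^n)]&\text{for the component }v_i.\end{cases}$$

Put $x_n=1+\max_{j\le n}\|X_h^j\|_{2,p,h}$. The field $A_{t_n}-A_h^n$ is $O(\varepsilon^\theta)$ in $L^\infty$, and $[A_{t_n}-A_h^n]\le Cx_{n-1}$. By (3.6) and the four properties,

$$\begin{aligned}\|\psi\|_{2,p,h}&\le C\big(1+[\mathbf y]+[(A_{t_n}-A_h^n)\nabla\psi]\big)\\&\le C\big(1+[\mathbf y]+\varepsilon^\theta\|\psi\|_{2,p,h}+x_{n-1}\|\nabla\psi\|_{0,\infty}\big).\end{aligned}$$

By (5.1) and (5.8), $\|\nabla\psi\|_{0,\infty}\le C+C\varepsilon^{2\theta}\|\psi\|_{2,p,h}$. By (5.2), $x_{n-1}\le2\varepsilon^{-\theta}$. The total coefficient of $\|\psi\|_{2,p,h}$ on the right is thus $O(\varepsilon^\theta)$. Absorbing it gives

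$$\|\psi\|_{2,p,h}\le C\big(x_{n-1}+[\mathbf y]\big).$$

We apply this three times, each time for all $q\le n\le N$, using (S2) for the starting values.

* For $\nu$ and $u$, it gives the bound $Cx_{n-1}$ directly.
* For $H$, we then have $[\mathbf y]\le C(x_{n-1}+\|\tilde u_h^n\|_{2,p,h})\le Cx_{n-1}$.
* For $v$, we then have $[\mathbf y]\le C(x_{n-1}+\|\tilde w_h^n\|_{2,p,h})\le Cx_{n-1}$.

Hence $\|w_h^n\|_{2,p,h}+\|v_h^n\|_{2,p,h}\le Cx_{n-1}$. Now (2.4c) and (4.2) give

$$x_n\le C+C\tau\sum_{j=q}^nx_{j-1}.$$

The discrete Gronwall inequality proves (5.9).

### Step 6. Closing the induction

By (5.1), (5.8) and (5.9),

$$\|\mathbf U_h^N-\mathbf U(t_N)\|_{1,\infty}\le CE_1^{2\theta}\le C\varepsilon^{2\theta},\qquad\|X_h^N\|_{2,p,h}\le C .$$

For $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ independent of $N$, this proves (5.2) with $N+1$ in place of $N$. Part (a) follows.

### Step 7. The $L^r$ estimate

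Take $s=0$, $1<r\le p/2$ and $\mathcal Q^n=0$. Since $k\ge1$,

$$hE_1+E_1^2\le CE_0.$$

Consequently $Y_{q-1}\le CE_0$ and $h\|\omega^n\|_{1,r}\le CE_0$. By (5.4), (5.8) and Hölder's inequality,

$$\|R_1^n\|_{0,r}+\|R_2^n\|_{0,r}\le CE_1^2\le CE_0 .$$

With (5.5), this gives $|\mathcal F^n|_{-1,r}\le C(Y_n+E_0)$.

It remains to bound the velocity error in $L^r$. Given $y\in L^{r'}$, solve $a_0(\cdot,\chi)=(\cdot,y)$ at $t=t_n$, so that $\|\chi\|_{2,r'}\le C\|y\|_{0,r'}$. By (2.4b),

$$(\pi^n,y)=a_0(\pi^n,\chi-\Pi\chi)+\big((A_{t_n}-A_h^n)\nabla\pi^n,\nabla\Pi\chi\big)+\big((J_{t_n}-\mu^n)\pi^n,\Pi\chi\big).$$

It follows that

$$\|\pi^n\|_{0,r}\le C\big(h+\|\nabla\hat\xi^n\|_{0,p}\big)\|\pi^n\|_{1,p}\le CE_0.\tag{5.10}$$

Thus $\|\omega^n\|_{0,r}\le CE_0+C\|\hat\eta^n\|_{0,r}\le C(Y_n+E_0)$. This proves (5.6), and the claim of Step 3 gives part (b). ∎

## 6. The second algorithm and other variants

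Later papers, including [16], compute the velocity by nodal interpolation. In the present scheme this means replacing (2.4b) by

$$v_h^n=I_h\Phi(\tilde w_h^n).\tag{6.1}$$

The second algorithm of [13] replaces the $u$-component of (2.4a) by the conservative form

$$\big(\partial_\tau(\mu u_h)^n,\varphi\big)+\big(A_h^n\nabla D_0u_h^n,\nabla\varphi\big)=\big(\mu^nF(\tilde u_h^n,\nabla_{\tilde X_h^n}\tilde u_h^n),\varphi\big).\tag{6.2}$$

Here we use the convention $\tilde y^i=y^i$ for $i<q$, which defines $\mu^0,\dots,\mu^{q-1}$. Convergence of this algorithm was left open in [13, Remark 6.2].

**Theorem 6.** *Theorem 1 remains true with either or both of the modifications (6.1) and (6.2). For (6.2), assume in addition that*

$$\|d_\tau\xi^i\|_{1,p}\le C_0E_1,\qquad\text{and for part (b)}\quad\|d_\tau\xi^i\|_{0,r}\le C_0E_0,\qquad1\le i<q.\tag{6.3}$$

Condition (6.3) is empty for $q=1$ and holds for interpolated starting values. It also holds for the Euler starting procedure of Section 2, where $d_\tau\xi^i$ is an average of velocity errors plus $O(\tau^q)$.

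*Proof for (6.1).* Equation (2.4b) was used only for (5.7), (5.10) and the bound on $v_h^n$ in Step 5. Let $w^*=I_hw(t_n)$. Now

$$\pi^n=\big(I_hv(t_n)-\Phi(w^*)\big)+(I_h-I)\big(\Phi(\tilde w_h^n)-\Phi(w^*)\big).$$

The first term is $O(h^{k+1-s})$ in $W^{s,\infty}$. By (2.2), the second is bounded in $W^{s,\infty}(\mathsf T)$ by $Ch^{1-s}\|\tilde w_h^n-w^*\|_{W^{1,\infty}(\mathsf T)}$. The elementwise inverse inequality gives

$$\|\pi^n\|_{s,p}\le Ch^{1-s}\big(\|\hat\eta^n\|_{1,p}+h^k\big).$$

This replaces (5.7) and (5.10).

Next, on each element subtract from $\Phi$ its affine Taylor polynomial at one value of $\tilde w_h^n$. Interpolation reproduces the affine part. Since $\|\tilde w_h^n\|_{1,\infty}\le C$, the remainder has gradient $O(h)$. Thus $\|\pi^n\|_{1,\infty}\le Ch$. By (3.6) and properties 1, 2 and 4,

$$\|v_h^n\|_{2,p,h}\le C\big(1+[A_{t_n}\nabla\Phi(\tilde w_h^n)]+h^{-1}\|\pi^n\|_{1,p}\big)\le C\big(1+\|\tilde w_h^n\|_{2,p,h}\big).$$

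This is the bound needed in Step 5.

*Proof for (6.2).* Write

$$\partial_\tau(\mu u_h)^n=\mu^n\partial_\tau u_h^n+\mathcal C^n(\mu,u_h),\qquad\mathcal C^n(\mu,y)=\sum_{j=1}^q\delta_j\frac{\mu^{n-j}-\mu^n}\tau y^{n-j}.$$

Since $\partial_tJ_t=J_tVH$, we remove the term $-JVHu$ from $f$. The left side of the error equation then acquires the term $\mathcal C^n(\mu,u_h)-u\,\partial_tJ_t|_{t=t_n}$.

Because $\sum_j\gamma_j=1$, each $d_\tau\tilde y^n$, including the one with $n=q$, is a combination of at most $q$ quotients $d_\tau y^j$ with bounded coefficients. Here $j\le n$, and $j<n$ when $n\ge q$. By Step 1, $\|d_\tau\mu^n\|_{0,\infty}\le C$ for $1\le n\le N$. So $\mathcal C^n(\mu,u_h)$ is bounded in $L^\infty$, and Step 5 is unaffected.

It remains to accommodate the new term in Step 3, for the pairs $(s,r)$ of Steps 4 and 7. The bounds for $\omega^n$ in (5.6) are unchanged. With (4.1) and (6.3), they give

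$$\|d_\tau\tilde\xi^n\|_{s,r}\le C(Y_n+E_s).\tag{6.4}$$

Let $X_*^n=\tilde X_h^n-\tilde\xi^n$ be the extrapolated exact positions, and put $\mu_*^n=J(\nabla X_*^n)$. The new term equals

$$\mathcal C^n(\mu,u_h-u)+\mathcal C^n(\mu-\mu_*,u)+\mathfrak d^n,\qquad\mathfrak d^n=\mathcal C^n(\mu_*,u)-u\,\partial_tJ_t|_{t=t_n}.$$

The first summand has $L^r$ norm at most $CY_n$, and we include it in $\mathcal F^n$.

The second summand is a combination of products $u(t_l)\,d_\tau(\mu-\mu_*)^j$ with $n-q<j\le n$. Put $z_j=|\nabla\tilde\xi^j|+|\nabla\tilde\xi^{j-1}|$. Taylor's formula gives

$$d_\tau(\mu-\mu_*)^j=J'(\nabla X_*^j)\nabla d_\tau\tilde\xi^j+\big(d_\tau J'(\nabla X_*^j)\big)\nabla\tilde\xi^{j-1}+O\big(z_j^2+z_j|\nabla d_\tau\tilde\xi^j|\big).$$

Both coefficient fields are uniformly bounded in $W^{1,\infty}$. By (6.4), the linear terms obey the bound (5.5). For $s=1$, the remainder is at most $C(Y_n+E_1)$ in $L^p$, since $z_j\le C$. For $s=0$, it is at most $CE_1^2$ in $L^r$, by the completed case $s=1$. So this summand can also be included in $\mathcal F^n$.

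Finally consider $\mathfrak d^n$. We have

$$\mathcal C^n(J,u)=\partial_\tau(Ju)^n-J_{t_n}\partial_\tau u^n=u\,\partial_tJ_t|_{t=t_n}+O(\tau^q).$$

For $j\ge q$, the differences $\mu_*^j-J_{t_j}$ are values of a smooth function of time that is $O(\tau^q)$ together with its derivatives. For $j<q$ they vanish. Hence $\mathfrak d^n=O(\tau^q)$ for $n\ge2q$, while $\mathfrak d^n=O(\tau^{q-1})$ in $C^{k+1}(\mathcal M)$ for $q\le n<2q$.

We remove these first $q$ defects by a correction. Let $\psi^n=I_h(\mathfrak d^n/J_{t_n})$ for $q\le n<2q$, and $\psi^n=0$ afterwards. Then

$$\mathfrak d^n=\mu^n\psi^n+(J_{t_n}-\mu^n)\psi^n+O(E_0).$$

Since $\|\psi^n\|_{1,\infty}\le C$, the middle term is linear in $\nabla\hat\xi^n$ with a uniformly Lipschitz coefficient, up to $O((Z^n)^2)$. It is estimated like $P^n+R_2^n$.

Define $y^n\in S_h$, placed in the $u$-component, by $y^i=0$ for $i<q$ and $\partial_\tau y^n=\psi^n$ for $n\ge q$. By (4.2), $\operatorname{Var}_N(y)\le C\tau^q$ in $W^{1,\infty}$. The sequence $e+y$ satisfies the error equation without the term $\mu^n\psi^n$, and with $K_{t_n}Dy^n+B_{t_n}\tilde y^n$ added to $\mathcal G^n$. This addition has variation $O(\tau^q)$ by (3.7). Applying Proposition 5 to $e+y$ in Step 3 completes the proof. ∎

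**Corollary 7.** *Consider the spatial semi-discretization underlying (2.4), with either velocity law and interpolated initial data. For every $k\ge1$, $1<p<\infty$ and sufficiently small $h$, its solution exists on $[0,T]$ and*

$$\sup_{0\le t\le T}\Big(\|\mathbf U_h(t)-\mathbf U(t)\|_{0,p}+h\|\mathbf U_h(t)-\mathbf U(t)\|_{1,p}\Big)\le Ch^{k+1}.$$

*Proof.* Fix a small $h$. The semi-discretization is an ordinary differential equation for the nodal values of $(X_h,w_h)$. Its vector field is smooth on the open set where $X_h$ is nondegenerate.

Apply Theorem 1 or Theorem 6 with $q=1$ and an exponent larger than $\max(2p,d)$. The iterates stay in a compact subset of that open set, independently of $\tau$. On this subset each step agrees with an explicit Euler step up to $O(\tau^2)$, with a constant depending on $h$. By Arzelà–Ascoli and uniqueness, the iterates converge as $\tau\to0$ to the semi-discrete solution on $[0,T]$, and the velocities converge with them. The error bounds pass to the limit. ∎
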